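\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\vth}{\vartheta}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\hL}{\hat L}
\newcommand{\Proof}{\noindent\underline{\emph{Proof:}}\quad}

\begin{document}

\begin{center}
{\LARGE Skew-symmetry and the characteristic determinant}\\[3mm]
{\LARGE of the double elliptic system}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Grekov--Zotov determinant representations for the generating function of the Koroteev--Shakirov double elliptic Hamiltonians. The coefficients of this generating function are ratios of values of one skew-symmetric function of $N$ variables, which in each variable stays in an $N$-dimensional space. Such a function is a determinant in any basis of that space. Three choices of basis give the Macdonald type determinant, the determinant with the intertwining matrix, and the determinant of the averaged Ruijsenaars--Schneider Lax matrix. The proof uses neither an elliptic determinant evaluation nor the factorization of the Lax matrix.
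\end{abstract}

{\small\tableofcontents}

\subsection*{List of main notations}

{\small\noindent
$q_1,\dots,q_N$ -- the coordinates; $q_{ij}=q_i-q_j$, $\ x_j=e^{q_j}$;\\
$\bar q_j=q_j-q_0$, where $q_0=(q_1+\dots+q_N)/N$;\\
$\eta$ -- the coupling constant, $t=e^\eta$; $\ \lambda$ and $z$ -- the spectral parameters;\\
$T_j=e^{\hbar\partial_{q_j}}$ -- the shift operators; $P_j$ -- commuting variables standing for them;\\
$w_m=(-\lambda)^m\omega^{(m^2-m)/2}$ -- the weights, so that $\sum_{m\in\mZ}w_mx^m=\theta_\omega(\lambda x)$;\\
$\vth(y)$ -- the odd Jacobi theta function, or $\sinh y$, or $y$ (see Appendix A).\\
All determinants are of size $N\times N$, with row index $i$ and column index $j$.}

\section{Introduction and summary}

\subsection{Brief review}

The double elliptic (Dell) model was proposed in \cite{BMMM} as the member of the Calogero--Ruijsenaars family that is elliptic in both coordinates and momenta. Koroteev and Shakirov \cite{KS} defined an explicit quantum version through a generating function of difference operators. In the normalization of Grekov and Zotov \cite{GZ}, which includes a second spectral parameter $z$, it reads
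\begin{equation}\label{O}
\hO'(z,\lambda)=\sum_{n\in\mZ^N}\frac{\vth(z-\eta\sum_k n_k)}{\vth(z)}
\prod_{i<j}\frac{\vth(q_{ij}+\eta(n_i-n_j))}{\vth(q_{ij})}\,\prod_{j=1}^N w_{n_j}T_j^{n_j}\,.
\end{equation}
The main result of \cite{GZ} is that (\ref{O}) is a determinant, as are its degenerations without $z$. The matrix can be built from an intertwining matrix $\Xi$ \cite[Theorems 2.1--2.3]{GZ} or from the Ruijsenaars--Schneider Lax matrix \cite[Theorem 3.1]{GZ}. For $\omega=0$ one recovers the determinants of Macdonald \cite[Ch.~VI]{McD} and Hasegawa \cite{Has}. The result has been applied to the eigenvalue problem \cite{MMZ}, to classical integrability \cite{Z}, and to Capelli type identities \cite{GR}.

There are three proofs in \cite{GZ}, and we know of no simpler one in the later literature. The first (Section~2 there) introduces a pairing between functions of the coordinates and functions of the shifts. It reaches the Lax matrix through Hasegawa's factorization formula and a gauge transformation. The second (Section~3) treats the Lax form. It expands the determinant, brings each term to Cauchy form, and evaluates it by the formula of Frobenius \cite{Fr}. The third (Appendix~E) treats the $\Xi$ form. It expands the entries in exponentials and the determinant over permutations, and then recognizes a conjugation by shift operators. In the elliptic case each proof takes a determinant evaluation as input.

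\subsection{Outline of the paper and summary of results}

We start from the coefficients of (\ref{O}) and show that they have to be determinants. All four theorems of \cite{GZ} listed above then become cases of one identity, Lemma~\ref{main}, whose proof is a few lines of linear algebra.

In \textbf{Section 2} we prove this lemma and read off the representations with the matrix $\Xi$.

In \textbf{Section 3} we apply the same lemma to a Lagrange basis and obtain the representation with the Lax matrix. The only additional step is a count of Fourier coefficients, which uses nothing about the entire function $\vth$ beyond its quasi-periodicity.

The ingredients are classical. Linearity in the columns is also the first step of \cite[Section~3]{GZ}. The proportionality (\ref{Wdet}) for theta functions is well known, see \cite[Proposition~3.4]{RoS}. Deriving such identities from skew-symmetry and a recurrence for Fourier coefficients goes back to Macdonald \cite{McD2}, see also \cite{St}. The argument for $N=2$ appears in the language of exterior squares in \cite[Section~1.2]{GR}. Viewing the Lax matrix as a change of basis is in essence Hasegawa's idea \cite{Has}. Our contribution is to apply the skew-symmetry argument to (\ref{O}) itself, before a basis is chosen. The constant of proportionality then cancels, and the different representations need neither separate proofs nor a passage from one to another.

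\section{The generating function as a determinant}

Our operators are formal sums $\sum_{n\in\mZ^N}a_n(q)\,T_1^{n_1}\cdots T_N^{n_N}$. The \emph{symbol} of such an operator is obtained by replacing each $T_j$ with $P_j$. The normally ordered determinant $:\!\det\!:$ is the operator whose symbol is the determinant of the symbols of the entries. It is therefore enough to compare symbols at fixed generic $q$ and $z$.

In all matrices below, the only shifts in column $j$ are powers of $T_j$. Each monomial in the $P_j$ thus receives finitely many terms, and no question of convergence arises. If in addition column $j$ contains no coordinate other than $q_j$, then different columns commute and the colons can be dropped.

\subsection{The main lemma}

\begin{lemma}\label{main}
Let $W(y_1,\dots,y_N)$ be a skew-symmetric function on $\mC^N$ which, in each variable separately, lies in the span of $N$ given functions $f_1,\dots,f_N$. If $W(u)\neq0$, then
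\begin{equation}\label{key}
\sum_{n\in\mZ^N}\frac{W(u+\eta n)}{W(u)}\prod_{j=1}^N w_{n_j}P_j^{n_j}
=\frac{1}{\det f_i(u_j)}\,\det\Big\{\sum_{m\in\mZ}w_m\,f_i(u_j+m\eta)\,P_j^m\Big\}\,.
\end{equation}
\end{lemma}

\Proof Expanding in one variable after another,\footnote{Point evaluations span the dual of a finite-dimensional space of functions. So the span of the $f_i$ has a basis $e_r$ with $e_r(a_s)=\delta_{rs}$ for suitable points $a_s$. Then $W=\sum_r e_r(y_1)W(a_r,y_2,\dots,y_N)$, and the step can be repeated.} write $W$ as a linear combination of the products $f_{i_1}(y_1)\cdots f_{i_N}(y_N)$. Antisymmetrization in $y$ leaves $W$ unchanged and turns each product into $0$ or $\pm\det f_i(y_j)/N!$. Hence, for some constant $c$,
\begin{equation}\label{Wdet}
W(y)=c\,\det f_i(y_j)\,.
\end{equation}
Put $y_j=u_j+n_j\eta$, multiply column $j$ by $w_{n_j}P_j^{n_j}$, and sum over $n$. The index $n_j$ occurs only in column $j$, so the sum over it can be taken inside that column. Dividing by $W(u)=c\det f_i(u_j)$ gives (\ref{key}). $\blacksquare$

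\subsection{Without the spectral parameter}

The trigonometric and rational generating functions are
\begin{equation}\label{Otr}
\hO^{\rm trig}(\lambda)=\sum_{n\in\mZ^N}\prod_{i<j}\frac{t^{n_i}x_i-t^{n_j}x_j}{x_i-x_j}\prod_{j}w_{n_j}T_j^{n_j}\,,\qquad
\hO^{\rm rat}(\lambda)=\sum_{n\in\mZ^N}\prod_{i<j}\frac{q_{ij}+\eta(n_i-n_j)}{q_{ij}}\prod_{j}w_{n_j}T_j^{n_j}\,.
\end{equation}

\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{GZ}}]\label{th1}
We have\footnote{Here and below we correct three evident misprints in \cite{GZ}: the index of the shift in Theorem 2.2, a missing bar over $q_j$ in the second formula of Theorem 2.3, and the order of the arguments $k\eta,k\hbar$ in Theorem 3.1.}
\begin{align}
\hO^{\rm trig}(\lambda)&=\frac{1}{\prod_{i<j}(x_i-x_j)}\det\Big\{\sum_{m\in\mZ}w_m(t^mx_j)^{N-i}\,T_j^m\Big\}\notag\\
&=\frac{1}{\prod_{i<j}(x_i-x_j)}\det\Big\{x_j^{N-i}\,\theta_\omega(\lambda t^{N-i}T_j)\Big\}\,,\\
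\hO^{\rm rat}(\lambda)&=\frac{1}{\prod_{i<j}q_{ij}}\det\Big\{\sum_{m\in\mZ}w_m(-q_j-m\eta)^{i-1}\,T_j^m\Big\}\,.
\end{align}
\end{theorem}

\Proof Apply Lemma~\ref{main} at $u=q$. Take $W=\prod_{i<j}(e^{y_i}-e^{y_j})$ and $f_i=e^{(N-i)y}$ in the first case, and $W=\prod_{i<j}(y_i-y_j)$ and $f_i=(-y)^{i-1}$ in the second. The denominators are ordinary Vandermonde determinants. The form with $\theta_\omega$ follows from its definition. $\blacksquare$

\subsection{With the spectral parameter}

From now on put
\begin{equation}\label{W}
W(y)=\vth(y_1+\dots+y_N)\prod_{i<j}\vth(y_i-y_j)\,,\qquad u_j=\bar q_j-\frac zN\,.
\end{equation}
Since $\vth$ is odd, $W$ is skew-symmetric. Since also $\sum_ju_j=-z$ and $u_i-u_j=q_{ij}$, \emph{the left side of (\ref{key}) is the symbol of $\hO'(z,\lambda)$.} Only the functions $f_i$ remain to be chosen.

\begin{theorem}[{\cite[Theorem 2.3]{GZ}}]\label{th2}
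Let $\Xi_1,\dots,\Xi_N$ be functions of one variable such that
\begin{equation}\label{hyp}
\det\Xi_i(\bar q_j-z/N)=c_N\,\vth(z)\prod_{i<j}\vth(q_{ij})
\end{equation}
for all $q$ and $z$, with a constant $c_N\neq0$. Then
\begin{equation}\label{OXi}
\hO'(z,\lambda)=\frac{1}{\det\Xi_i(\bar q_j-z/N)}\;
:\!\det\Big\{\sum_{m\in\mZ}w_m\,\Xi_i(\bar q_j+m\eta-z/N)\,T_j^m\Big\}\!:\,.
\end{equation}
If there are expansions $\Xi_i(y-z/N)=\sum_k\Xi_{ij,k}(z)\,e^{\beta_{ijk}y}$, then the entries of the matrix in braces are
\begin{equation}\label{entries}
\sum_k\Xi_{ij,k}(z)\,e^{\beta_{ijk}\bar q_j}\,\theta_\omega\big(\lambda e^{\beta_{ijk}\eta}\,T_j\big)\,.
\end{equation}
\end{theorem}

\Proof As $q$ and $z$ vary, $u$ runs over all of $\mC^N$. So (\ref{hyp}) says that $\det\Xi_i(y_j)=-c_NW(y)$, and Lemma~\ref{main} applies with $f_i=\Xi_i$. To get (\ref{entries}), compare the coefficients of $T_j^m$. $\blacksquare$

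\medskip
Replacing $z$ by $z-Nq_0$ in the symbols turns $u_j$ into $q_j-z/N$, after which the colons can be dropped. This gives the form of (\ref{OXi}) stated in the introduction of \cite{GZ}. Appendix B shows that condition (\ref{hyp}) for the standard intertwining matrices needs no computation either.

\section{Relation to the Ruijsenaars--Schneider Lax matrix}

\subsection{With the spectral parameter}

Let $V$ be the span of the products $\vth(y-a_1)\cdots\vth(y-a_N)$ with $a_1+\dots+a_N=0$. The function (\ref{W}) lies in $V$ in each variable. For $y_1$, take $a_1=-(y_2+\dots+y_N)$ and $a_k=y_k$ for $k>1$.

\begin{lemma}\label{dim}
$\dim V\le N$.
\end{lemma}

\Proof In the elliptic case, by (\ref{qp}), every $f\in V$ is entire and satisfies
\[
f(y+1)=(-1)^Nf(y)\,,\qquad f(y+\tau)=(-1)^Ne^{-\pi\imath N\tau-2\pi\imath Ny}f(y)\,.
\]
The first relation gives $f=\sum_{k\in N/2+\mZ}b_ke^{2\pi\imath ky}$, and the second gives
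\begin{equation}\label{rec}
b_{k+N}=(-1)^Ne^{\pi\imath\tau(2k+N)}\,b_k\,.
\end{equation}
So $N$ consecutive coefficients determine $f$. In the other two cases, multiply out the product. For $\vth=\sinh y$ it is a combination of $e^{Ny}+(-1)^Ne^{-Ny}$ and the $e^{(2i-N)y}$ with $0<i<N$. For $\vth=y$ it is a combination of $y^N$ and the $y^{i-1}$ with $0<i<N$. $\blacksquare$

\medskip
The quantum Ruijsenaars--Schneider Lax matrix \cite{Ru,Has} is $\hL_{ij}(z,\eta,\hbar)=L_{ij}(\eta)\,T_j$, where
\begin{equation}\label{L}
L_{ij}(\eta)=\frac{\vth(-\eta)\,\vth(z+q_{ij}-\eta)}{\vth(z)\,\vth(q_{ij}-\eta)}\prod_{k\neq j}\frac{\vth(q_{jk}+\eta)}{\vth(q_{jk})}\,.
\end{equation}
On the diagonal the factor $\vth(-\eta)$ cancels, so that $L_{ij}(0)=\delta_{ij}$.

\begin{theorem}[{\cite[Theorem 3.1]{GZ}}]\label{th3}
In the elliptic, trigonometric and rational cases,
\begin{equation}\label{OL}
\hO'(z,\lambda)=\;:\!\det\Big\{\sum_{m\in\mZ}w_m\,\hL_{ij}(z,m\eta,m\hbar)\Big\}\!:\,.
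\end{equation}
\end{theorem}

\Proof For fixed generic $q$ and $z$ take
\begin{equation}\label{f}
f_i(y)=\vth(z+u_i-y)\prod_{k\neq i}\vth(y-u_k)\,.
\end{equation}
These functions lie in $V$ because $z+\sum_ku_k=0$. The matrix $f_i(u_j)$ is diagonal and invertible, so by Lemma~\ref{dim} they span $V$, and Lemma~\ref{main} applies. On the right side of (\ref{key}), dividing by $\det f_i(u_j)$ amounts to dividing column $j$ by $f_j(u_j)$. Finally,
\begin{equation}\label{Lf}
\frac{f_i(u_j+m\eta)}{f_j(u_j)}
=\frac{\vth(z+q_{ij}-m\eta)}{\vth(z)}\,\frac{\prod_{k\neq i}\vth(q_{jk}+m\eta)}{\prod_{k\neq j}\vth(q_{jk})}=L_{ij}(m\eta)\,,
\end{equation}
where the last equality holds because $\vth$ is odd. $\blacksquare$

\subsection{Without the spectral parameter}

Put $X(y)=e^y$ or $X(y)=y$, and take $W=\prod_{i<j}(X(y_i)-X(y_j))$ and $u=q$ as in Theorem~\ref{th1}. The functions $f_i(y)=\prod_{k\neq i}(X(y)-X(q_k))$ span the polynomials in $X$ of degree less than $N$, and $f_i(q_j)$ is diagonal. So Lemma~\ref{main} gives (\ref{OL}) for $\hO^{\rm trig}$ and $\hO^{\rm rat}$, with
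\begin{equation}
L_{ij}(\eta)=\frac{\prod_{k\neq i}\big(X(q_j+\eta)-X(q_k)\big)}{\prod_{k\neq j}\big(X(q_j)-X(q_k)\big)}\,.
\end{equation}
These are the Lax matrices without spectral parameter used in \cite[Sections 3.2 and 3.3]{GZ}.

\section{Discussion}

\begin{itemize}
\item The results taken as input in \cite{GZ} are consequences here. Formula (\ref{Wdet}) is the elliptic Vandermonde formula, up to its constant, in the basis of Appendix B. In the basis (\ref{f}), after division by its value at $y=u$, it is the Frobenius formula. For the factorization, expand the functions of Appendix B as $\Xi_i(y)=\sum_k\Xi_i(u_k)f_k(y)/f_k(u_k)$ and put $y=u_j+\eta$. By (\ref{Lf}) this gives Hasegawa's formula $L(\eta)=g^{-1}(z)\,g(z-N\eta)$, where $g_{ij}(z)=\Xi_i(\bar q_j-z/N)\big/\prod_{k\neq j}\vth(q_{jk})$.

\item The values of the weights $w_m$ played no role in Lemma~\ref{main}. They may be arbitrary, and may differ from column to column. Since we worked with symbols, the classical determinant formulae are proved at the same time.

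\item The argument concerns the determinant representations only. It does not address the commutativity of the Hamiltonians, for which see \cite{K,Z}.
\end{itemize}

\appendix

\section{Appendix: Theta functions}

For ${\rm Im}\,\tau>0$ the odd Jacobi theta function is
\begin{equation}
\vth(y)=-\imath\sum_{k\in\mZ}(-1)^ke^{\pi\imath(k+\frac12)^2\tau+\pi\imath(2k+1)y}\,.
\end{equation}
It is entire and odd, and the series gives
\begin{equation}\label{qp}
\vth(y+1)=-\vth(y)\,,\qquad \vth(y+\tau)=-e^{-\pi\imath\tau-2\pi\imath y}\,\vth(y)\,.
\end{equation}
A constant factor in $\vth$ cancels from (\ref{O}) and (\ref{L}), and a constant factor in its argument rescales $q,z,\eta,\hbar$. The normalizations $2\sinh(y/2)$ and $-y$, which also occur in \cite{GZ}, are therefore covered.

\section{Appendix: The intertwining matrices}

The proof of Lemma~\ref{dim} exhibits $N$ functions $\xi_1,\dots,\xi_N$ whose span contains $V$:
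\begin{equation}
\xi_i(y)=\begin{cases}
y^{\,i-1+\delta_{iN}} & \text{rational case},\\[1mm]
e^{(2i-N)y}+\delta_{iN}(-1)^Ne^{-Ny} & \text{trigonometric case},\\[1mm]
\sum_{k\in N/2-i+N\mZ}\,e^{\pi\imath\tau k^2/N+2\pi\imath k(y+1/2)} & \text{elliptic case}.
\end{cases}
\end{equation}
The last line solves (\ref{rec}) on one residue class modulo $N$. It is the theta function with characteristics $\big[\frac12-\frac iN,\frac N2\big]$ evaluated at $(Ny\,|\,N\tau)$.

The functions (\ref{f}) show that $\dim V=N$, so the $\xi_i$ form a basis of $V$. Since $V$ is preserved by $y\mapsto-y$, so do the functions $\Xi_i(y)=\xi_i(-y)$. Formula (\ref{Wdet}) now gives (\ref{hyp}) with $c_N=-1/c$.

The matrices $\Xi_i(u_j)$ are the intertwining matrices with spectral parameter of \cite[Appendix B]{GZ}. In the trigonometric case the functions used there carry an extra factor $e^{-(N-2)y}$. Its only effect on the right side of (\ref{OXi}) is to replace $\lambda$ by $e^{-(N-2)\eta}\lambda$.

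\end{document}
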